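\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\let\phi\varphi
\let\eps\varepsilon
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dn}{\partial_\nu}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iOt}{\int_{\Omega(t)}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
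\newcommand{\cP}{\mathcal P}
\newcommand{\req}{\rho_{\rm eq}}
\newcommand{\Vt}{V_{\rm tan}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\begin{document}

\begin{center}
{\Large Sliding modes and exact controllability\\[0.15cm]
for the Cahn--Hilliard system with degenerate mobility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the mass-conserving Cahn--Hilliard system, without viscosity, in a
smooth bounded domain of dimension at most three. The mobility vanishes like
$(1-\phi^2)^n$ in the pure phases, the potential may be logarithmic or of obstacle
type, and the feedback $\rho\sign(\phi-\phi^*)$ acts in the chemical potential.
For $1\le n<3$ and a moving target $\phi^*$ separated from the pure phases, we prove
that weak solutions exist and that, for large $\rho$, every one of them coincides
with $\phi^*$ after a time of order $1/\rho$. The bounds on the gain and on the time
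do not depend on the initial datum, which may contain pure phases. We also find the
exact threshold of the gain for local attraction, and we show that for $n\ge3$ no
bounded control can dissolve a pure phase within the same class of solutions.
Finally, for the mobility $1-\phi^2$ and the double obstacle or the quartic
potential, we prove global exact controllability by bounded feedback in an arbitrary
time: all weak solutions can be steered to any pattern with the right mass and a
bounded Neumann Laplacian, even if it contains regions of pure phase.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cahn--Hilliard system with a mobility that vanishes
in the pure phases, and the possibility of imposing a prescribed evolution on it by a
bounded feedback. The model goes back to \cite{CH,Cahn}, where the composition $\phi$
of a binary mixture evolves so as to decrease the free energy
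$\iO(\frac12|\nabla\phi|^2+f(\phi))$. With a control $u$ and a perturbation $g$ in the
chemical potential $\mu$, it reads
\begin{align}
 &\dt\phi-\dv(m(\phi)\nabla\mu)=0, \label{I1}\\
 &-\Delta\phi+f'(\phi)+u=\mu+g \label{I2}
\end{align}
in $\Omega\times(0,T)$. The values $\phi=\pm1$ represent the pure phases. On $[-1,1]$,
the usual potentials are the quartic, the logarithmic and the double obstacle one:
\begin{gather*}
 f_{reg}(r)=\tfrac14(1-r^2)^2,\qquad f_{2obs}(r)=c_2(1-r^2),\\
 f_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_1r^2 .
\end{gather*}
We impose the conditions
\begin{equation}\label{I3}
 \dn\phi=m(\phi)\,\dn\mu=0\quad\hbox{on }\partial\Omega\times(0,T),
 \qquad \phi(0)=\phi_0 ,
\end{equation}
under which the total mass is conserved.

The mobility $m$ is often taken to be constant, but the choice suggested by
thermodynamics is $m(r)=1-r^2$, see \cite{CEN,EG}. More generally, one considers
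$m(r)=(1-r^2)^n$. The system is then a degenerate fourth order equation. Weak solutions
were constructed by Elliott and Garcke \cite{EG}, and no uniqueness theorem is available
for them. We refer to \cite{Wu,CGR} for the state of the theory.

In sliding mode control one looks for a discontinuous feedback that brings the state
exactly onto a target in finite time and keeps it there, in spite of unknown
perturbations. Given a target $\phi^*=\phi^*(x,t)$ and a gain $\rho>0$, we study the
relay law
\begin{equation}\label{I4}
 u\in\rho\sign(\phi-\phi^*),
\end{equation}
where $\sign r=r/|r|$ for $r\ne0$ and $\sign0=[-1,1]$. This law is bounded and local,
and it uses no knowledge of $m$, $f$ or $g$. Colli, Gilardi and Marinoschi \cite{CGM},
developing the method of \cite{CGMR}, proved that it produces a sliding mode for large
$\rho$. Their theorem requires a constant mobility, a viscous term $\tau\dt\phi$ with
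$\tau>0$ in \eqref{I2}, a Dirichlet condition for $\mu$, and a domain of small volume.
These assumptions make it possible to bound $\mu$ uniformly by a fraction of $\rho$ and
then to apply a comparison principle to \eqref{I2}. The mass-conserving case is left
open in \cite{CGM}.

For \eqref{I1}--\eqref{I4} there is no comparison principle, and $\mu$ is not even
defined in the pure phases. Since solutions are not known to be unique, a control law is
of use only if it works for all of them. We obtain the following results, in every
smooth bounded domain.
\begin{itemize}
\item If $1\le n<3$, $\|\phi^*\|_\infty<1$ and $\rho$ is large, every weak solution joins
 $\phi^*$ within a time $C/\rho$, uniformly with respect to the initial datum. Near the
 target it suffices that $\rho$ exceed an explicit number $\req$, below which the target
 cannot be followed (Theorem~\ref{Sliding}). The restriction $n<3$ is optimal in our
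 class of solutions (Proposition~\ref{Frozen}).
\item If $m(r)=1-r^2$ and $f'$ is bounded, a suitable target and a finite gain steer every
 weak solution, at any prescribed time, exactly to a prescribed pattern, which may
 contain regions of pure phase (Theorem~\ref{Patterns}).
\end{itemize}
Thus a bounded feedback can both dissolve and create pure phases, although the mobility
through which it acts vanishes there.

The proof of the first result starts from a cancellation: if
$\zeta\in\sign(\phi-\phi^*)$ and $\dn\psi=0$, then
\[
 \iO\zeta\dv(m(\phi)\nabla\psi)=\iO\zeta\dv(m(\phi^*)\nabla\psi).
\]
In this sense the relay only feels the mobility of the target. Therefore it dissipates
the $H^{-1}$ distance from $\phi^*$ weighted by $m(\phi^*)$. The fourth order term
produces a cubic error in that estimate, which we absorb by adding the power $3/2$ of a
relative entropy. The relay has a favorable sign in the entropy balance as well, so that
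no constant depends on $\rho$. For the second result we build a target that empties the
future pure phases by a peristaltic wave of increasing frequency. Its number $\req$ is
finite, and the exact threshold lets us follow it up to the final time.

Some of these tools have a history. Weighted $H^{-1}$ norms are used for nondegenerate
mobilities in \cite{BB,CGGG}. The entropies come from the theory of thin films
\cite{BF,BBD,BP}, and the integral identity behind Lemma~\ref{Coercive}, as well as the
notion of solution, follows Dal Passo, Garcke and Gr\"un \cite{DGG}. The exponent $n=3$
is that of the no-slip paradox, see \cite{BBD,KV}. Finite-time extinction through a
sublinear differential inequality is classical \cite{ADS}, and so is the use of fast
oscillations to generate new directions of motion \cite{SL}.

As for the literature on control, the theory of sliding modes and of the equivalent
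control is presented in \cite{Utkin} and, in infinite dimensions, in \cite{OU}. Other
phase field systems are treated in \cite{BCGMR,CM,Colt}, and \cite{LRC} gives fixed-time
results for maximal monotone evolutions. For the Cahn--Hilliard equation with constant
mobility, feedback stabilization to trajectories is proved in \cite{EFKR}, and global
approximate and null controllability on the torus in \cite{HMT}. For degenerate
mobilities, optimal control has been studied in nonlocal models \cite{RS,FGS}, which are
of second order. We know of no earlier stabilization or controllability theorem for the
degenerate fourth order system. As in \cite{CGM}, our control acts in the whole domain.
We do not treat the viscous system.

The paper is arranged as follows. Section~\ref{STATEMENT} contains the assumptions and
the results, and Section~\ref{BASIC} collects some identities used throughout. Solutions
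are constructed in Sections~\ref{APPROX} and~\ref{EXIST}. The sliding mode is obtained in
Section~\ref{SLIDING}, and patterns with pure phases are reached in Section~\ref{PURE}.

\section{Statement of the problem}\label{STATEMENT}

Let $\Omega\subset\mathbb R^d$, $1\le d\le3$, be open, bounded and connected, with smooth
boundary $\Gamma$ and outward normal $\nu$. We put $Q:=\Omega\times(0,T)$ and
\begin{gather*}
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\},\\
 \Vt:=\{Z\in V^d: Z\cdot\nu=0\hbox{ on }\Gamma\}.
\end{gather*}
The $L^p$ norm is denoted by $\|\cdot\|_p$. We write $\mean v$ for the mean value of $v$
over $\Omega$, and $\osc v$ for the difference between its essential supremum and infimum.
On the structure and on the data we assume that
\begin{align}
 &m(r)=(1-r^2)^n\,\widetilde m(r),\quad n\ge1,\quad
   \widetilde m\in C^2([-1,1]),\quad \widetilde m>0, \label{hpm}\\
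 &f\in C^2(-1,1),\qquad |f'(r)|\le C_f\bigl(1+|\ln(1-r^2)|\bigr), \label{hpf}\\
 &g\in L^\infty(Q)\cap L^\infty(0,T;V), \label{hpg}\\
 &\phi_0\in V,\quad |\phi_0|\le1,\quad M:=\mean\phi_0\in(-1,1). \label{hp0}
\end{align}
The three potentials of the Introduction satisfy \eqref{hpf}. As in \cite{EG}, the
constraint $|\phi|\le1$ will be part of the notion of solution, and no reaction term
appears because the flux vanishes in the pure phases. We fix an exponent $\alpha$ such
that
\begin{equation}\label{hpa}
 0<\alpha<1,\qquad \alpha\le 2n/3,\qquad\hbox{and}\quad \alpha>n-2\ \hbox{ if }n<3 .
\end{equation}
For $n<3$ one can take $\alpha=n/3$.

\step{Weak solutions}
A function $v\in W^{1,4}(\Omega)$ is continuous, so that
$\Omega_v:=\{x\in\overline\Omega:|v(x)|<1\}$ is relatively open. Let $\cK$ be the set of
all $v\in W^{1,4}(\Omega)$ such that $|v|\le1$, $\theta(v)\in W$ for every
$\theta\in C^2([-1,1])$ that is constant near $-1$ and near $1$, and
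\[
 \cD(v):=\int_{\Omega_v}\Bigl((1-v^2)^\alpha|D^2v|^2+(1-v^2)^{\alpha-2}|\nabla v|^4\Bigr)
 <\infty .
\]
The gradient of a Sobolev function vanishes a.e.\ on each of its level sets, a fact that
we use repeatedly. In particular, $\|\nabla v\|_4^4\le\cD(v)$.

\begin{definition}\label{Sol}
Let $u\in L^\infty(Q)$. A solution to \eqref{I1}--\eqref{I3} is a pair $(\phi,J)$ with
\begin{gather*}
 \phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V),\qquad J\in L^2(Q)^d,\qquad \phi(0)=\phi_0,\\
 \phi(t)\in\cK\ \hbox{ for a.a. }t,\qquad \cD(\phi)\in L^1(0,T),
\end{gather*}
such that the following holds for a.a.\ $t$. Put $\Omega(t):=\Omega_{\phi(t)}$ and
$\mu:=-\Delta\phi+f'(\phi)+u-g$ in $\Omega(t)$. Then $J=0$ a.e.\ outside $\Omega(t)$, and
\begin{align}
 &\langle\dt\phi,v\rangle=\iO J\cdot\nabla v
   &&\hbox{for every }v\in V, \label{prima}\\
 &\iOt\frac{J\cdot Z}{m(\phi)}=\iOt\mu\dv Z
   &&\hbox{for every $Z\in\Vt$ with compact support in }\Omega(t). \label{seconda}
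\end{align}
A solution to the closed-loop problem \eqref{I1}--\eqref{I4} is a triple $(\phi,J,\zeta)$
such that $\zeta\in\sign(\phi-\phi^*)$ a.e.\ in $Q$ and $(\phi,J)$ is a solution with
$u=\rho\zeta$.
\end{definition}

\begin{remark}
Equation \eqref{seconda} says that $J=-m(\phi)\nabla\mu$ away from the pure phases. The
integrability of $\cD(\phi)$ is a weak form of the zero contact angle condition. By
\eqref{DW} below, it is implied by the regularity $\phi\in L^2(0,T;W)$ used in \cite{EG}.
No energy or entropy inequality is assumed. Every solution belongs to $C^0([0,T];H)$ and
satisfies $\mean\phi(t)=M$.
\end{remark}

\step{The target and the equivalent control}
We say that $\phi^*$ is a \emph{separated target} if
\begin{equation}\label{hpstar}
\begin{gathered}
 \phi^*\in W^{1,\infty}(Q)\cap L^\infty(0,T;W),\qquad
 \Delta\phi^*\in L^\infty(Q)\cap L^\infty(0,T;V),\\
 \|\phi^*\|_\infty<1,\qquad \mean\phi^*(t)=M\quad\hbox{for every }t .
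\end{gathered}
\end{equation}
Let $m^*:=m(\phi^*)$. For $w\in V^*$ with $\langle w,1\rangle=0$, let $\cN(t)w$ be the
solution $\psi\in V$ with zero mean of
\[
 \iO m^*(t)\nabla\psi\cdot\nabla v=\langle w,v\rangle\quad\hbox{for every }v\in V .
\]
Since $m^*$ is positive and Lipschitz continuous in $\overline Q$, the operator $\cN(t)$,
from $V^*$ to $V$, is a Lipschitz function of $t$, and $\|\cN(t)w\|_W\le C\|w\|_2$. We set
\begin{equation}\label{defeq}
 \mu^*:=-\cN\dt\phi^*,\qquad u^*:=\mu^*+\Delta\phi^*-f'(\phi^*)+g,\qquad
 \req:=\tfrac12\esssup_{t\in(0,T)}\osc u^*(t).
\end{equation}
Both $\mu^*$ and $u^*$ belong to $L^\infty(Q)\cap L^\infty(0,T;V)$, and
$(\phi^*,\mu^*,u^*)$ satisfies \eqref{I1}--\eqref{I2}.

\begin{theorem}\label{Existence}
Assume \eqref{hpm}--\eqref{hpa}, \eqref{hpstar} and $n<3$. For every $\rho>0$ the
closed-loop problem has a solution.
\end{theorem}

\begin{theorem}\label{Sliding}
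Under the same assumptions there is a constant $C^*$, depending only on $\Omega$, $m$,
$f$, $\alpha$, $1-\|\phi^*\|_\infty$ and the norms in \eqref{hpg} and \eqref{hpstar},
with the following property. Let $d_0:=\|\phi_0-\phi^*(0)\|_1$. If
\[
 \rho>\req+C^*\sqrt{d_0}\,,
\]
then every solution to the closed-loop problem satisfies
\[
 \phi(t)=\phi^*(t)\quad\hbox{for all $t\in[0,T]$ with}\quad
 t\ge T^*:=\frac{C^*\sqrt{d_0}}{\rho-\req}\,.
\]
Conversely, if a solution with gain $\rho>0$ coincides with $\phi^*$ on an interval $I$,
then $\rho\ge\frac12\osc u^*(t)$ for a.a.\ $t\in I$.
\end{theorem}

Since $d_0\le2|\Omega|$, one gain and one reaching time serve for all initial data. The
order $1/\rho$ of $T^*$ cannot be improved, see Remark~\ref{Lower}. Our next theorem deals
with final states that touch the pure phases.

\begin{theorem}\label{Patterns}
Assume \eqref{hpf}, \eqref{hpg} and \eqref{hpa}, with $m(r)=1-r^2$ and $f'$ bounded. Let
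$T>0$ and
\begin{equation}\label{hp1}
 \phi_1\in W,\qquad \Delta\phi_1\in L^\infty(\Omega),\qquad |\phi_1|\le1,\qquad
 M:=\mean\phi_1\in(-1,1).
\end{equation}
Then there exist a target $\phi^*\in C^0(\overline Q)$, depending only on $\Omega$, $T$
and $\phi_1$, and a number $\rho^*$ with the following property. For every $\rho>\rho^*$
and every $\phi_0\in V$ with $|\phi_0|\le1$ and mean value $M$, the closed-loop problem
has a solution, and every solution satisfies $\phi(T)=\phi_1$.
\end{theorem}

Nothing is assumed about the sets $\{\phi_1=\pm1\}$. For instance, \eqref{hp1} holds for
all equilibria of the double obstacle model other than the constants $\pm1$. The theorem
does not cover the logarithmic potential, and it makes no claim about the evolution after
the time $T$.

Finally, the restriction on $n$ in Theorems~\ref{Existence} and~\ref{Sliding} cannot be
dropped from both of them.

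\begin{proposition}\label{Frozen}
Assume \eqref{hpm}--\eqref{hpa} with $n\ge3$, and let $u\in L^\infty(Q)$. For every
solution in the sense of Definition~\ref{Sol}, the measures of $\{\phi(t)=1\}$ and
$\{\phi(t)=-1\}$ do not depend on $t$. In particular, if one of them is positive at
$t=0$, no such solution reaches a separated target.
\end{proposition}

In what follows, $c$ and $C$ denote positive constants that may change from line to line.
Except in Sections~\ref{APPROX} and~\ref{EXIST}, they do not depend on $\rho$, on
$\phi_0$ or on the solution.

\section{Basic identities}\label{BASIC}

We begin with the property of the relay mentioned in the Introduction. Let
$\sigma_\lambda(r):=\max\{-1,\min\{1,r/\lambda\}\}$ be the Yosida approximation of $\sign$.

\begin{lemma}\label{Relay}
Let $\chi\in V$ and $\zeta\in\sign\chi$ a.e.\ in $\Omega$. Let $Z\in\Vt$ have the form
$Z=a\nabla\chi+Z_0$, where $0\le a\in L^\infty(\Omega)$ and $|Z_0|\le w|\chi|$ for some
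$w\in H$. Then $\iO\zeta\dv Z\le0$, and equality holds if $a=0$.
\end{lemma}

\begin{proof}
The field $Z$ vanishes a.e.\ on $\{\chi=0\}$, hence so does $\dv Z$. Thus $\iO\zeta\dv Z$
is the limit as $\lambda\searrow0$ of
\[
 \iO\sigma_\lambda(\chi)\dv Z=-\frac1\lambda\int_{\{0<|\chi|<\lambda\}}Z\cdot\nabla\chi
 \le\int_{\{0<|\chi|<\lambda\}}w|\nabla\chi| ,
\]
and the last integral tends to zero. If $a=0$, the same argument applies to $-Z$.
\end{proof}

We fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and
$\vartheta=1$ on $[2,\infty)$, and we set
\[
 G(r):=(1-r^2)^\alpha,\qquad \vartheta_k(r):=\vartheta\bigl(k(1-r^2)\bigr),\qquad
 G_k:=\vartheta_kG .
\]
On each compact subset of $(-1,1)$ we have $\vartheta_k=1$ for large $k$. Moreover,
uniformly in $k$,
\begin{equation}\label{Gk}
 |\vartheta_k^{(j)}(r)|\le C(1-r^2)^{-j},\qquad |G_k^{(j)}(r)|\le C(1-r^2)^{\alpha-j}
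 \qquad(j=0,1,2).
\end{equation}
Let $v\in\cK$ and $h:=1-v^2$. If $F\in C^1(-1,1)$ satisfies
$|F^{(j)}(r)|\le L(1-r^2)^{\alpha-j}$ for $j=0,1$, then in $\Omega_v$
\begin{equation}\label{wF}
 h^{-\alpha/2}|\dv(F(v)\nabla v)|\le CL\,e_v ,\quad\hbox{where}\quad
 e_v:=h^{\alpha/2}|D^2v|+h^{\alpha/2-1}|\nabla v|^2 ,
\end{equation}
and $\|e_v\|_{L^2(\Omega_v)}\le C\cD(v)^{1/2}$. Next, \eqref{hpa} and $n\ge1$ give
$n-1-\alpha/2\ge(\alpha-2)/4$. Hence, for $\psi\in W$,
\begin{equation}\label{wm}
 \bigl\|h^{-\alpha/2}\bigl(h^n|\Delta\psi|+h^{n-1}|\nabla v||\nabla\psi|\bigr)
 \bigr\|_{L^2(\Omega_v)}\le C\bigl(1+\cD(v)^{1/4}\bigr)\|\psi\|_W .
\end{equation}
Up to a constant, the expression in the inner parentheses dominates both
$\dv(m(v)\nabla\psi)$ and $\dv(\vartheta_k(v)m(v)\nabla\psi)$.

\begin{lemma}\label{Coercive}
For every $v\in\cK$,
\begin{equation}\label{coerc}
 \int_{\Omega_v}\Delta v\,\dv(G(v)\nabla v)\ge c\,\cD(v)-C .
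\end{equation}
Moreover, every $v\in W$ with $|v|\le1$ belongs to $\cK$ and satisfies
\begin{equation}\label{DW}
 \cD(v)\le C\bigl(1+\|\Delta v\|_2^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let first $v\in W$ be smooth and $F\in C^2(\mathbb R)$. Differentiating $\dn v=0$ along
$\Gamma$ gives $-D^2v\,\nabla v\cdot\nu=D\nu\,\nabla v\cdot\nabla v$. Put
$b:=\int_\Gamma F(v)\,D\nu\,\nabla v\cdot\nabla v$. The divergence theorem for the fields
$F'(v)|\nabla v|^2\nabla v$ and $F(v)(\Delta v\,\nabla v-D^2v\,\nabla v)$ yields
\begin{align*}
 &\iO\bigl(F''|\nabla v|^4+F'|\nabla v|^2\Delta v+2F'D^2v\,\nabla v\cdot\nabla v\bigr)=0,\\
 &\iO\bigl(F'|\nabla v|^2\Delta v-F'D^2v\,\nabla v\cdot\nabla v
     +F\,(|\Delta v|^2-|D^2v|^2)\bigr)=b .
\end{align*}
Eliminating the term with $D^2v\,\nabla v\cdot\nabla v$, we get the identity of \cite{DGG}:
\begin{equation}\label{ident}
 \iO\Delta v\,\dv(F(v)\nabla v)
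 =\iO\Bigl(\tfrac23F|D^2v|^2+\tfrac13F|\Delta v|^2-\tfrac13F''|\nabla v|^4\Bigr)+\tfrac23\,b .
\end{equation}
By density it holds for all $v\in W$. It also holds for $v\in\cK$ and $F=G_k$. To see
this, apply it to $\theta(v)$, where $\theta$ is nondecreasing, constant near $\pm1$, and
equal to the identity near the support of $G_k$.

For $F=G_k$, the trace inequality in $W^{1,1}(\Omega)$ and \eqref{Gk} give
\[
 |b|\le C\int_{\Omega_v}\bigl(h^\alpha|\nabla v|^2+h^{\alpha-1}|\nabla v|^3
   +h^\alpha|\nabla v||D^2v|\bigr)\le C\bigl(1+\cD(v)^{3/4}\bigr).
\]
In the other terms of \eqref{ident} we let $k\to\infty$ by dominated convergence. Since
\[
 -G''(r)=2\alpha(1-r^2)^{\alpha-2}\bigl(1-r^2+2(1-\alpha)r^2\bigr)\ge c\,(1-r^2)^{\alpha-2},
\]
we obtain \eqref{coerc}. If $v\in W$ and $\|v\|_\infty<1$, then \eqref{wF} bounds the
left-hand side of \eqref{coerc} by $C\|\Delta v\|_2\cD(v)^{1/2}$, and \eqref{DW} follows.
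In general, we apply this to $(1-\eps)v$ and use Fatou's lemma.
\end{proof}

For $n<3$ we define the entropy $\Phi$ by
\[
 \Phi''=G/m,\qquad \Phi(0)=\Phi'(0)=0 .
\]
Then $\Phi\in C^4(-1,1)$ and $\Phi''\ge c$. Since $\alpha-n>-2$, the function $\Phi$ is
continuous on $[-1,1]$. This is the only use we make of the condition $n<3$.

Now let $(\phi,J)$ be a solution, and write $\cD:=\cD(\phi(t))$ and $h:=1-\phi^2$. By
\eqref{hpf} and \eqref{hpg},
\begin{equation}\label{wmu}
 \|h^{\alpha/2}(f'(\phi)-g)\|_{L^\infty(\Omega(t))}\le C,\qquad
 \|h^{\alpha/2}(\mu-u)\|_{L^2(\Omega(t))}\le C(1+\cD^{1/2}).
\end{equation}

\begin{lemma}\label{Test}
Let $n<3$. For every solution, $t\mapsto\iO\Phi(\phi(t))$ is absolutely continuous and,
for a.a.\ $t$,
\begin{align}
 \langle\dt\phi,\psi\rangle&=\iOt\mu\dv(m(\phi)\nabla\psi)
   \quad\hbox{for every }\psi\in W, \label{testW}\\
 \frac d{dt}\iO\Phi(\phi)&=\iOt\mu\dv(G(\phi)\nabla\phi). \label{testPhi}
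\end{align}
\end{lemma}

\begin{proof}
Take $Z=\vartheta_k(\phi)m(\phi)\nabla\psi$ in \eqref{seconda} and let $k\to\infty$.
Dominated convergence, based on \eqref{wm} and \eqref{wmu}, gives \eqref{testW}.

Next, let $B\in C^3([-1,1])$ be such that $B''$ has compact support in $(-1,1)$, and put
$F:=mB''$. The field $F(\phi)\nabla\phi$ is admissible in \eqref{seconda}, because
$\phi(t)\in\cK$. The chain rule in $H^1(0,T;V^*)\cap L^2(0,T;V)$ then gives
\begin{equation}\label{testB}
 \frac d{dt}\iO B(\phi)=\iO B''(\phi)\,J\cdot\nabla\phi=\iOt\mu\dv(F(\phi)\nabla\phi).
\end{equation}
Choose $B''=\vartheta_k\Phi''$ with $B(0)=B'(0)=0$, so that $F=G_k$ and $B\nearrow\Phi$ as
$k\to\infty$. We integrate in time and pass to the limit by \eqref{Gk}, \eqref{wF} and
\eqref{wmu}. This proves \eqref{testPhi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Frozen}]
Identity \eqref{testB} holds for every $n\ge1$. We use it with
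$B(r)=1-\vartheta(k(1\mp r))$, which converges boundedly to the characteristic function of
$\{\pm1\}$ as $k\to\infty$. On the support of $F=mB''$ the quantity $1-r^2$ is comparable
with $1/k$, so \eqref{wF} holds with $L=Ck^{2+\alpha-n}$. Hence the right-hand side of
\eqref{testB} is bounded by $Ck^{2+\alpha-n}(1+\|u\|_\infty)(1+\cD)$. This tends to zero in
$L^1(0,T)$, since $n\ge3>2+\alpha$.
\end{proof}

\section{Approximation}\label{APPROX}

In this section and the next one, the assumptions are those of Theorem~\ref{Existence},
and the constants may depend on $\rho$, $T$ and $\phi_0$. For $\eps\in(0,1)$ we confine the
order parameter to $I_\eps:=[-1+\eps,1-\eps]$ by means of two obstacles. Let $\beta_\eps$
be the subdifferential of the indicator function of $I_\eps$.

\begin{theorem}\label{Approx}
There exist $\phi_\eps\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W)$,
$\mu_\eps\in L^2(0,T;V)$ and $\xi_\eps,\zeta_\eps\in L^2(Q)$ such that
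$\phi_\eps(0)=(1-\eps)\phi_0$ and, almost everywhere,
\begin{gather*}
 \langle\dt\phi_\eps,v\rangle+\iO m(\phi_\eps)\nabla\mu_\eps\cdot\nabla v=0
   \quad\hbox{for every }v\in V,\\
 \mu_\eps=-\Delta\phi_\eps+\xi_\eps+f'(\phi_\eps)+\rho\zeta_\eps-g,\qquad
 \xi_\eps\in\beta_\eps(\phi_\eps),\qquad \zeta_\eps\in\sign(\phi_\eps-\phi^*).
\end{gather*}
Moreover, with $C$ independent of $\eps$,
\begin{equation}\label{energy}
 \|\phi_\eps\|^2_{L^\infty(0,T;V)}+\int_Qm(\phi_\eps)|\nabla\mu_\eps|^2\le C .
\end{equation}
\end{theorem}

\begin{proof}
The scheme is that of \cite{EG,CGM}. We restrict $m$ and $f'$ to $I_\eps$ and extend them
continuously by constants, keeping their names. Then both are Lipschitz continuous, $m$ has
a positive lower bound, and $f$ grows at most linearly. We replace $\beta_\eps$ and $\sign$
by their Yosida approximations $\beta^\lambda$ and $\sigma_\lambda$. Their primitives
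vanishing at $0$ are denoted by $\widehat\beta^\lambda$ and $\widehat\sigma_\lambda$ and
are nonnegative.

\step{Discretization}
Let $\Pi_N$ be the orthogonal projection of $H$ onto the span $V_N$ of the first $N$
Neumann eigenfunctions. It is a contraction in $V$ as well. We look for $V_N$-valued
functions $\phi,\mu$ with $\phi(0)=(1-\eps)\Pi_N\phi_0$ and
\begin{gather}
 \iO\dt\phi\,v+\iO m(\phi)\nabla\mu\cdot\nabla v=0\quad\hbox{for every }v\in V_N,\notag\\
 \mu=\Pi_N\bigl(-\Delta\phi+\beta^\lambda(\phi)+f'(\phi)
     +\rho\sigma_\lambda(\phi-\phi^*)-g\bigr). \label{galerkin}
\end{gather}
This Carath\'eodory system has a local solution, whose mean value is $(1-\eps)M$. Put
\[
 \mathcal F:=\iO\Bigl(\tfrac12|\nabla\phi|^2+\widehat\beta^\lambda(\phi)+f(\phi)
   +\rho\,\widehat\sigma_\lambda(\phi-\phi^*)\Bigr).
\]
The choice $v=\mu+\Pi_Ng$ gives
\[
 \mathcal F'+\iO m(\phi)|\nabla\mu|^2
 =-\iO m(\phi)\nabla\mu\cdot\nabla\Pi_Ng-\rho\iO\sigma_\lambda(\phi-\phi^*)\,\dt\phi^* .
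\]
Hence, with $C$ independent of $N$, $\lambda$ and $\eps$,
\begin{equation}\label{enN}
 \mathcal F(t)+\frac12\int_0^t\!\iO m(\phi)|\nabla\mu|^2\le\mathcal F(0)+C .
\end{equation}
By Poincar\'e's inequality, the solution is global and $\phi$ is bounded in
$L^\infty(0,T;V)$ uniformly in $N$. The equations then bound $\mu$ in $L^2(0,T;V)$ and
$\phi$ in $H^1(0,T;V^*)\cap L^2(0,T;W)$. Along a subsequence, $\phi$ converges strongly in
$C^0([0,T];H)$ by the Aubin--Lions--Simon lemma \cite{Simon}. We obtain a solution of
\eqref{galerkin} with $V_N$ replaced by $V$ and without $\Pi_N$. Inequality \eqref{enN}
persists by lower semicontinuity. Its right-hand side is now bounded independently of
$\lambda$ and $\eps$, because $(1-\eps)\phi_0$ takes values in $I_\eps$ and the original
$f$ is bounded.

\step{Conclusion}
We keep $\eps$ fixed. The number $M_\eps:=(1-\eps)M$ is interior to $I_\eps$, and
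$\beta^\lambda=0$ on $I_\eps$. Thus
$\beta^\lambda(r)(r-M_\eps)\ge c_\eps|\beta^\lambda(r)|$. Testing the equation for $\mu$
by $\phi-M_\eps$, which has zero mean, we find
$\|\beta^\lambda(\phi)\|_1\le C_\eps(1+\|\nabla\mu\|_2)$. This controls $\mean\mu$, so that
$\mu$ is bounded in $L^2(0,T;V)$ uniformly in $\lambda$. Testing by $\beta^\lambda(\phi)$,
we bound $\beta^\lambda(\phi)$ in $L^2(Q)$, and then $\phi$ in $L^2(0,T;W)$. We let
$\lambda\searrow0$ along a subsequence. Since $\phi$ converges strongly in $L^2(Q)$, maximal
monotonicity identifies the weak limits of $\beta^\lambda(\phi)$ and
$\sigma_\lambda(\phi-\phi^*)$. The limit $\phi_\eps$ takes values in $I_\eps$, where $m$
and $f$ were not modified, so \eqref{enN} gives \eqref{energy}.
\end{proof}

\section{Existence for the degenerate problem}\label{EXIST}

We prove Theorem~\ref{Existence} by letting $\eps\searrow0$. The constants do not depend on
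$\eps$.

\step{Entropy estimate}
Since $\phi_\eps$ takes values in $I_\eps$, we can test by $\Phi'(\phi_\eps)$ and get
\[
 \frac d{dt}\iO\Phi(\phi_\eps)=\iO\mu_\eps\dv(G(\phi_\eps)\nabla\phi_\eps).
\]
The field $G(\phi_\eps)\nabla\phi_\eps$, and hence its divergence, vanishes a.e.\ where
$|\phi_\eps|=1-\eps$. Thus $\xi_\eps$ gives no contribution. By \eqref{coerc}, \eqref{wF}
and \eqref{hpf}, the right-hand side is at most
$C-c\,\cD(\phi_\eps)+C\cD(\phi_\eps)^{1/2}$. As $\Phi$ is bounded, we conclude that
\begin{equation}\label{entropy}
 \int_0^T\cD(\phi_\eps)\le C .
\end{equation}

\step{Compactness}
Put $J_\eps:=-m(\phi_\eps)\nabla\mu_\eps$. By \eqref{energy} and \eqref{entropy}, along a
subsequence,
\begin{align*}
 &\phi_\eps\to\phi&&\hbox{weakly star in }H^1(0,T;V^*)\cap L^\infty(0,T;V)
     \cap L^4(0,T;W^{1,4}(\Omega)),\\
 &\phi_\eps\to\phi&&\hbox{strongly in $C^0([0,T];H)$ and a.e.\ in }Q,\\
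 &J_\eps/\sqrt{m(\phi_\eps)}\to j&&\hbox{weakly in }L^2(Q)^d,\\
 &\zeta_\eps\to\zeta&&\hbox{weakly star in }L^\infty(Q).
\end{align*}
Then $|\phi|\le1$, $\phi(0)=\phi_0$ and $\zeta\in\sign(\phi-\phi^*)$. Moreover, $J_\eps$
converges weakly to $J:=\sqrt{m(\phi)}\,j$, which vanishes in the pure phases, and
\eqref{prima} holds.

If $\theta\in C^2([-1,1])$ is constant near $\pm1$, then $\theta(\phi_\eps)$ is bounded in
$L^2(0,T;W)$ by \eqref{entropy}. So it converges to $\theta(\phi)$ weakly in this space
and, by interpolation, strongly in $L^2(0,T;W^{1,3}(\Omega))$. For each $k$ we choose such a
function $\theta_k$, nondecreasing, with values in $(-1,1)$, and equal to the identity near
the support of $\vartheta_k$. Then
$\vartheta_k(\phi_\eps)D^2\phi_\eps=\vartheta_k(\phi_\eps)D^2\theta_k(\phi_\eps)$. It
follows that
\[
 \vartheta_k(\phi_\eps)(1-\phi_\eps^2)^{\alpha/2}D^2\phi_\eps\quad\hbox{and}\quad
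 \vartheta_k(\phi_\eps)(1-\phi_\eps^2)^{(\alpha-2)/4}\nabla\phi_\eps
\]
converge weakly, in $L^2(Q)$ and $L^4(Q)$ respectively, to the same expressions in $\phi$.
By lower semicontinuity, and then letting $k\to\infty$, we get $\cD(\phi)\in L^1(0,T)$.
Every admissible $\theta$ equals $\theta\circ\theta_k$ for large $k$, so $\phi(t)\in\cK$ for
a.a.\ $t$.

\step{Conclusion}
Let $Z\in L^\infty(0,T;\Vt)$. For fixed $k$ and small $\eps$, the support of $\vartheta_k$
is interior to $I_\eps$, and therefore
\[
 \int_Q\frac{\vartheta_k(\phi_\eps)}{m(\phi_\eps)}\,J_\eps\cdot Z
 =\int_Q\bigl(-\Delta\theta_k(\phi_\eps)+f'(\theta_k(\phi_\eps))+\rho\zeta_\eps-g\bigr)
   \dv(\vartheta_k(\phi_\eps)Z).
\]
On the right, the first factor converges weakly and the second one strongly in $L^2(Q)$.
Hence the identity passes to the limit. Since $\Vt$ is separable, for a.a.\ $t$ equation
\eqref{seconda} holds for all fields $\vartheta_k(\phi(t))Z$ with $k\in\mathbb N$ and
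$Z\in\Vt$. If $Z$ has compact support in $\Omega(t)$, then $\vartheta_k(\phi(t))Z=Z$ for
large $k$. This completes the proof. \qed

\section{Existence of a sliding mode}\label{SLIDING}

We prove Theorem~\ref{Sliding}. Let $(\phi,J,\zeta)$ be any solution to the closed-loop
problem. The constants depend only on the quantities listed in the statement. The function
$\chi:=\phi-\phi^*$ has zero mean, and we set
\begin{gather*}
 y:=\|\chi\|_1,\qquad \psi:=\cN\chi,\qquad \cP:=\frac12\iO\chi\psi=\frac12\iO m^*|\nabla\psi|^2,\\
 \cE:=\iO\bigl(\Phi(\phi)-\Phi(\phi^*)-\Phi'(\phi^*)\chi\bigr).
\end{gather*}
Recall that $\Phi$ is bounded, that $\Phi''\ge c$, and that $\Phi''$ is bounded near the
range of $\phi^*$. Using also $|\chi|\le2$ and $L^{6/5}(\Omega)\subset V^*$, we have
\begin{equation}\label{equiv}
 c\|\chi\|_2^2\le\cE\le C\|\chi\|_2^2\le Cy,\qquad \cP\le Cy^{5/3},\qquad
 \|\psi\|_W\le C\|\chi\|_2 .
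\end{equation}
We are going to show that, for a large constant $K$, the function $\cL:=\cP+K\cE^{3/2}$
satisfies
\begin{equation}\label{master}
 \cL'+(\rho-\req)\,y\le C_1y^2\quad\hbox{a.e.\ in }(0,T).
\end{equation}

\step{The two balance laws}
Since $\cN$ is Lipschitz continuous in time and $\chi\in H^1(0,T;V^*)$, the function $\cP$
is absolutely continuous and $\cP'\le\langle\dt\chi,\psi\rangle+C\|\chi\|_2^2$. The field
$Z:=m(\phi)\nabla\psi$ belongs to $\Vt$, its divergence vanishes a.e.\ outside $\Omega(t)$,
and
\begin{equation}\label{divZ}
 \dv Z=-\chi+\dv Z_0,\qquad Z_0:=(m(\phi)-m^*)\nabla\psi .
\end{equation}
As $|Z_0|\le C|\nabla\psi||\chi|$, Lemma~\ref{Relay} gives $\iO\zeta\dv Z=-y$. Let
$\mu_0:=\mu-\rho\zeta=-\Delta\phi+f'(\phi)-g$. By \eqref{testW},
\begin{equation}\label{balP}
 \cP'\le-\rho y+\iOt\mu_0\dv Z-\iO\dt\phi^*\,\psi+C\|\chi\|_2^2 .
\end{equation}

Next, we use \eqref{testPhi}, and \eqref{testW} with the test function $\Phi'(\phi^*)\in W$.
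They show that $\cE$ is absolutely continuous, with
\[
 \cE'=\iOt\mu\dv Y-\iO\Phi''(\phi^*)\,\dt\phi^*\,\chi,\qquad
 Y:=G(\phi)\nabla\phi-m(\phi)\nabla\Phi'(\phi^*).
\]
In $\Omega(t)$ we can write
\begin{equation}\label{Y}
 Y=G(\phi)\nabla\chi+b\,\nabla\phi^*,\qquad b:=m(\phi)\bigl(\Phi''(\phi)-\Phi''(\phi^*)\bigr).
\end{equation}
Since $|\vartheta_k(\phi)b|\le C_k|\chi|$, Lemma~\ref{Relay} applies to
$\vartheta_k(\phi)Y$. Letting $k\to\infty$ with the help of \eqref{wF} and \eqref{wm}, we
find that $\iOt\zeta\dv Y\le0$. Therefore
\begin{equation}\label{balE}
 \cE'\le\iOt\mu_0\dv Y+Cy .
\end{equation}

\step{First a priori estimate}
This estimate holds at almost every time. From \eqref{balP}, \eqref{wm}, \eqref{wmu} and
\eqref{equiv} we get
\[
 \cP'\le-\rho y+C(1+\cD)\|\chi\|_2 .
\]
In \eqref{balE} we use \eqref{coerc} for the product of $-\Delta\phi$ and
$\dv(G(\phi)\nabla\phi)$. By \eqref{wF}, \eqref{wm} and \eqref{wmu}, all the other terms are
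bounded by $C(1+\cD^{3/4})$. Hence
\begin{equation}\label{crudeE}
 \cE'\le C-c\,\cD .
\end{equation}
Since $\cE^{1/2}$ is comparable with $\|\chi\|_2$, it follows for every large $K$ that
\begin{equation}\label{far}
 \cL'\le-\rho y+\|\chi\|_2\,(C_K-\cD).
\end{equation}

\step{Second a priori estimate}
We now consider the times at which
\begin{equation}\label{close}
 \|\chi(t)\|_\infty\le\delta_0 ,
\end{equation}
where $0<\delta_0\le\frac12(1-\|\phi^*\|_\infty)$ will be fixed in a moment. At these times
$\phi$ takes values in a fixed compact subset of $(-1,1)$. So $\Omega(t)=\overline\Omega$
and $\chi\in W$, with $\|\chi\|_W\le C\|\Delta\chi\|_2$ and
$\|\chi\|_V\le C\|\nabla\chi\|_2$. By \eqref{defeq},
\begin{equation}\label{mu0}
 \mu_0=-\Delta\chi+\bigl(f'(\phi)-f'(\phi^*)\bigr)+\mu^*-u^*,\qquad
 |f'(\phi)-f'(\phi^*)|\le C|\chi| .
\end{equation}
The coefficient $b$ in \eqref{Y} is a $C^2$ function of $(\phi,\phi^*)$ that vanishes for
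$\phi=\phi^*$. Thus $|b|+|\nabla b|\le C(|\chi|+|\nabla\chi|)$, and
\[
 \|Y\|_2\le C\|\nabla\chi\|_2,\qquad
 |\dv Y-G(\phi)\Delta\chi|\le C\bigl(|\nabla\chi|^2+|\nabla\chi|+|\chi|\bigr).
\]
An integration by parts gives
$\|\nabla\chi\|_4^2\le C\|\chi\|_\infty\|\chi\|_W\le C\delta_0\|\Delta\chi\|_2$. We insert
\eqref{mu0} in \eqref{balE} and integrate by parts in the term containing $\mu^*-u^*$,
which is bounded in $V$. This leads to
\[
 \cE'\le-(c-C\delta_0)\|\Delta\chi\|_2^2+C\|\Delta\chi\|_2\|\nabla\chi\|_2+C\|\nabla\chi\|_2 ,
\]
with constants independent of $\delta_0$. We fix $\delta_0$ so that $C\delta_0\le c/2$. By
Young's inequality and the bounds $\|\nabla\chi\|_2^2\le\|\chi\|_2\|\Delta\chi\|_2$ and
$\|\chi\|_2^2\le C\|\nabla\chi\|_2$, we arrive at
\begin{equation}\label{nearE}
 \cE'\le-c\|\Delta\chi\|_2^2+C\|\nabla\chi\|_2 .
\end{equation}

\step{Third a priori estimate}
Still under \eqref{close}, we insert \eqref{mu0} and \eqref{divZ} in \eqref{balP}. First,
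\[
 \|\dv Z_0\|_2\le C\|m(\phi)-m^*\|_{W^{1,4}(\Omega)}\|\psi\|_W
 \le C\|\Delta\chi\|_2\|\chi\|_2 ,
\]
whence
\[
 \iO\bigl(-\Delta\chi+f'(\phi)-f'(\phi^*)\bigr)\dv Z
 \le-\|\nabla\chi\|_2^2+C\|\chi\|_2^2+C\|\chi\|_2\|\Delta\chi\|_2^2 .
\]
The symmetry of $\cN$ gives $\iO\dt\phi^*\,\psi=-\iO\mu^*\chi$. Therefore
\begin{align*}
 \iO(\mu^*-u^*)\dv Z-\iO\dt\phi^*\,\psi
 &=\iO u^*\chi-\iO\nabla(\mu^*-u^*)\cdot Z_0\\
 &\le\req\,y+C\|\chi\|_3\|\nabla\psi\|_6 .
\end{align*}
Here we used that $\chi$ has zero mean, so that any constant can be subtracted from
$u^*(t)$. Altogether,
\begin{equation}\label{nearP}
 \cP'\le-(\rho-\req)y-\|\nabla\chi\|_2^2+C\|\chi\|_2\|\nabla\chi\|_2
   +C\|\chi\|_2\|\Delta\chi\|_2^2 .
\end{equation}

\step{The differential inequality}
We multiply \eqref{nearE} by $\frac32K\cE^{1/2}$ and add it to \eqref{nearP}. We fix $K$ so
large that \eqref{far} holds and that the last term of \eqref{nearP} is absorbed. Then,
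under \eqref{close},
\[
 \cL'+(\rho-\req)y\le-\|\nabla\chi\|_2^2+C\|\chi\|_2\|\nabla\chi\|_2\le Cy^2 .
\]
The last step uses the inequality $\|\chi\|_2\le\eps\|\nabla\chi\|_2+C_\eps y$, valid for
every $\eps>0$.

Suppose now that \eqref{close} fails. If $\cD\ge C_K$, then \eqref{far} gives
$\cL'\le-\rho y$. If $\cD<C_K$, then $\chi(t)$ is bounded by a fixed constant in
$W^{1,4}(\Omega)\subset C^{0,1/4}(\overline\Omega)$. So $|\chi(t)|\ge\delta_0/2$ on the
intersection of $\Omega$ with a ball of fixed radius centered in $\overline\Omega$. Hence
$y\ge c$, and \eqref{far} gives $\cL'+\rho y\le C\le Cy^2$. This proves \eqref{master} in
all cases.

\step{Conclusion}
By \eqref{equiv} and $y\le2|\Omega|$, we have
\[
 y\le C_2\cL^{1/3}\qquad\hbox{and}\qquad\cL^{1/3}\le C_3\,y^{1/2}.
\]
Let $\gamma:=\rho-\req$ and assume that $\gamma>2C_1C_2C_3\sqrt{d_0}$. Then
$C_1C_2\cL^{1/3}<\gamma/2$ at $t=0$. As long as this inequality holds, \eqref{master} yields
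\[
 \cL'\le-\frac\gamma2\,y\le-\frac{\gamma}{2C_3^2}\,\cL^{2/3}.
\]
In particular $\cL$ does not increase, so the inequality holds on all of $[0,T]$.
Integrating, we obtain
\[
 \cL(t)^{1/3}\le\Bigl(C_3\sqrt{d_0}-\frac{\gamma\,t}{6C_3^2}\Bigr)^+ .
\]
The first assertion follows with $C^*:=\max\{2C_1C_2C_3,\,6C_3^3\}$.

For the converse, let $\phi=\phi^*$ on $I$. For a.a.\ $t\in I$, \eqref{testW} and
\eqref{defeq} give $\iO(\rho\zeta-u^*)\dv(m^*\nabla v)=0$ for every $v\in W$. Every
function in $H$ with zero mean has the form $\dv(m^*\nabla v)$. Hence $\rho\zeta-u^*$ is
constant in space, and $\osc u^*(t)\le2\rho$. \qed

\begin{remark}\label{Lower}
By \eqref{crudeE}, $\int_0^t\cD\le C$ for $t\le1$, uniformly in $\rho$. Moreover,
\eqref{testW}, \eqref{wm}, \eqref{wmu} and Lemma~\ref{Relay} give
$\|\dt\chi\|_{W^*}\le C(\rho+1+\cD^{3/4})$. If $\chi(t)=0$ for some $t\le1$, it follows that
$\|\chi(0)\|_{W^*}\le C(\rho t+t^{1/4})$. Thus, for a fixed $\phi_0\ne\phi^*(0)$ and large
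$\rho$, the target cannot be reached before the time $c\|\chi(0)\|_{W^*}/\rho$.
\end{remark}

\section{Reaching patterns with pure phases}\label{PURE}

In this section $m(r)=1-r^2$ and $\phi_1$ satisfies \eqref{hp1}. The constant $C^*$
deteriorates when the target approaches the pure phases. However, it plays no role in
Theorem~\ref{Sliding} when $d_0=0$. It is therefore enough to find a path of separated
states that ends at $\phi_1$ and has a bounded equivalent control.

Along the segment $(1-s)\phi_1+sM$, the mobility in the future pure phases is of order
$s$. One expects to need a potential of order $1/s$ per unit of $s$, and this is not
integrable at $s=0$. We lower the cost by superposing a small travelling wave. Its flux is
correlated with the variation it induces in the mobility, and this produces a net
transport.

\begin{lemma}\label{Path}
Let $\kappa:=1/96$. There exist $s_0>0$ and $\Psi\in C^\infty(\overline\Omega\times(0,s_0])$
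such that
\[
 |\Psi|<1,\qquad\dn\Psi=0,\qquad\mean\Psi(s)=M,\qquad\|\Delta\Psi(s)\|_\infty\le C,\qquad
 \|\Psi(s)-\phi_1\|_\infty\le Cs ,
\]
and such that the solution $v(s)$ with zero mean of $\dv(m(\Psi)\nabla v)=\ds\Psi$,
$\dn v=0$, satisfies
\begin{equation}\label{cost}
 \|v(s)\|_\infty+\bigl\|\sqrt{m(\Psi(s))}\,\nabla v(s)\bigr\|_2\le Cs^{\kappa-1}.
\end{equation}
\end{lemma}

\begin{proof}
Throughout the proof $s$ is small, the constants do not depend on $s$, and
\[
 \eta:=s^{1/24},\qquad\lambda:=s^{-2/3},\qquad\omega:=s^{-5/2}.
\]

\step{The mean path}
Let $w(s)$ solve the heat equation $\ds w=\Delta w$ with $\dn w=0$ and $w(0)=\phi_1$. Then
$|w|\le1$ and $|\Delta w|\le\|\Delta\phi_1\|_\infty$. We set
\[
 \bar\phi:=(1-s)w+sM,\qquad\bar m:=1-\bar\phi^2,\qquad p:=(1-s)(w-M)+\cN_0(w-M),
\]
where $\cN_0$ is the inverse of $-\Delta$ with Neumann conditions on functions with zero
mean. We have $\bar m\ge1-|\bar\phi|\ge cs$ and
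\[
 \Delta p=\ds\bar\phi=(1-s)\Delta w-(w-M),\qquad\dn p=0,\qquad
 \ds p=(1-s)\Delta w-2(w-M).
\]
In particular, $\Delta\bar\phi$, $\ds\bar\phi$, $p$, $\nabla p$ and $\ds p$ are uniformly
bounded.

Consider a point $x$ with $\dist(x,\Gamma)\ge\eta$, and note that $\eta\ge4\sqrt s$. The
functions $w$ and $\Delta w$ are bounded solutions of the heat equation. So their spatial
derivatives of order $j$ are bounded by $C_js^{-j/2}$ on $B(x,2\sqrt s)$. Harnack's
inequality for the positive functions $1\pm\bar\phi(s)$ bounds them on $B(x,\sqrt s)$ by
$C(1\pm\bar\phi(x,s)+s)\le C(1\pm\bar\phi(x,s))$. Interior elliptic estimates on that ball
now give, at $x$ and for every $j\ge0$,
\begin{equation}\label{interior}
 |\nabla^{j+1}\bar\phi|\le C_j\,\bar m\,s^{-(j+1)/2},\qquad
 |\nabla^j\ds\bar\phi|+|\nabla^j\ds p|+|\nabla^{j+1}p|\le C_j\,s^{-j/2}.
\end{equation}

\step{The wave}
We introduce the cutoff
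\[
 \Xi:=\vartheta\Bigl(\frac{\dist(x,\Gamma)}\eta\Bigr)\,
      \vartheta\Bigl(\frac{|\nabla p|}\eta\Bigr)\,
      \Bigl(1-\vartheta\Bigl(\frac{\eta\bar m}s\Bigr)\Bigr).
\]
On its support $\bar m\le2s/\eta$. Hence $|\bar\phi|\ge1/2$ there, and $\sign\bar\phi$ is
locally constant. We define
\[
 a:=\frac{s^{9/4}\,\Xi}{|\nabla p|\sqrt{|\bar\phi|\,\bar m}},\qquad
 \Theta:=\lambda p+\tfrac23\,s^{-3/2}\sign\bar\phi,\qquad\Lambda:=a\cos\Theta,
\]
with $a=\Lambda=0$ outside the support of $\Xi$, and
\[
 \delta:=\dv(\bar m\nabla\Lambda),\qquad\Psi:=\bar\phi+\delta .
\]
The function $\Lambda$ is smooth and vanishes near $\Gamma$, so $\dn\Psi=0$ and
$\mean\Psi=M$. Since $\omega\lambda^3=s^{-9/2}$, the amplitude satisfies
\begin{equation}\label{ampl}
 |\bar\phi|\,\bar m\,a^2\,\omega\lambda^3|\nabla p|^2=\Xi^2 .
\end{equation}

We say that a function is \emph{slow of size} $B$ if, on the support of $\Xi$, its
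derivatives $\ds^i\nabla^j$ with $0\le i\le1$ and $0\le j\le4$ are bounded by
$CB(s\eta)^{-i}(s^{1/2}\eta)^{-j}$. Sizes multiply under products. By \eqref{interior} and
$\bar m\ge cs$, each power $\bar m^q$ is slow of size $\bar m^q$. Moreover, any smooth
function of $\nabla p/\eta$ that is bounded together with its derivatives is slow of
size~$1$. Consequently, $\Xi$ is slow of size $1$, and $a$ is slow of size
\[
 A:=s^{9/4}\eta^{-1}\bar m^{-1/2}.
\]
The phase oscillates faster than these functions. Indeed,
\[
 \nabla\Theta=\lambda\nabla p,\qquad\ds\Theta=-\omega\sign\bar\phi+\ds(\lambda p),\qquad
 (s^{1/2}\eta)^{-1}=\eta^3\lambda,
\]
while $(s\eta)^{-1}+|\ds(\lambda p)|+|\nabla\ds(\lambda p)|\le C\lambda/s\le C\eta^3\omega$.
Leibniz's rule gives
\begin{equation}\label{expand}
\begin{aligned}
 \delta&=-\bar m\,a\lambda^2|\nabla p|^2\cos\Theta+O(\eta^3\bar mA\lambda^2),\\
 \nabla\ds\Lambda&=(\sign\bar\phi)\,a\,\omega\lambda\cos\Theta\,\nabla p+O(\eta^3A\omega\lambda),
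\end{aligned}
\end{equation}
as well as $|\nabla\Lambda|\le CA\lambda$ and $|\ds\Lambda|\le CA\omega$. In the same way,
using $\bar m\le2s/\eta$ on the support of $\Xi$, we get
\begin{equation}\label{delta}
 |\delta|+\lambda^{-2}|\Delta\delta|\le C\bar mA\lambda^2\le Cs^{17/12}\eta^{-3/2}\le Cs^{4/3}.
\end{equation}
Thus $\Delta\Psi$ is bounded, $\|\Psi-\phi_1\|_\infty\le Cs$, $|\Psi|<1$, and
$m(\Psi)=\bar m\,(1+O(s^{1/3}))$.

\step{The flux}
We have $\ds\Psi=\dv F$ and $F\cdot\nu=0$, where
$F:=\nabla p+\bar m\nabla\ds\Lambda+\ds\bar m\,\nabla\Lambda$. Since
$m(\Psi)=\bar m-2\bar\phi\delta-\delta^2$,
\[
 F-m(\Psi)\nabla\ds\Lambda
 =\nabla p+(2\bar\phi\delta+\delta^2)\nabla\ds\Lambda+\ds\bar m\,\nabla\Lambda .
\]
Observe that $\bar mA^2\omega\lambda^3=\eta^{-2}$. Hence \eqref{expand} and \eqref{ampl} give
\[
 2\bar\phi\,\delta\,\nabla\ds\Lambda=-\Xi^2(1+\cos2\Theta)\nabla p+O(\eta).
\]
The terms $\delta^2\nabla\ds\Lambda=O(s^{4/3}\eta^{-2})$ and
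$\ds\bar m\,\nabla\Lambda=O(s^{13/12}\eta^{-1})$ are $O(\eta)$ too. To remove the second
harmonic we introduce
\[
 v_1:=-\frac{\Xi^2\sin2\Theta}{2\lambda\bar m},\qquad\hbox{for which}\qquad
 m(\Psi)\nabla v_1=-\Xi^2\cos2\Theta\,\nabla p+O(\eta^3).
\]
We conclude that
\[
 R:=F-m(\Psi)\nabla(\ds\Lambda+v_1)=(1-\Xi^2)\nabla p+O(\eta).
\]
At a point where $\Xi\ne1$, either $\bar m\ge s/\eta$, or $|\nabla p|\le2\eta$, or
$\dist(x,\Gamma)\le2\eta$. The last set has measure at most $C\eta$. Since
$m(\Psi)\ge cs$ everywhere, it follows that
\begin{equation}\label{R}
 \bigl\|R/\sqrt{m(\Psi)}\bigr\|_4\le Cs^{-1/2}\bigl(\eta^{1/2}+\eta+\eta^{1/4}\bigr)
 \le Cs^{\kappa-1/2}.
\end{equation}

\step{The remainder}
Up to an additive constant, $v=\ds\Lambda+v_1+v_2$, where $v_2\in V$ has median zero and
satisfies
\[
 \iO m(\Psi)\nabla v_2\cdot\nabla z=\iO R\cdot\nabla z\quad\hbox{for every }z\in V .
\]
For $k\ge0$, let $N(k)$ be the measure of $\{v_2>k\}$. We take $z=(v_2-k)^+$ and use
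\eqref{R} and $m(\Psi)\ge cs$ to obtain $\|\nabla z\|_2\le Cs^{\kappa-1}N(k)^{1/4}$. As $z$
vanishes on at least half of $\Omega$, we have $\|z\|_6\le C\|\nabla z\|_2$. Therefore
\[
 N(l)\le\Bigl(\frac{B}{l-k}\Bigr)^6N(k)^{3/2}\quad\hbox{for }l>k\ge0,\qquad
 B:=Cs^{\kappa-1}.
\]
By Stampacchia's lemma \cite[Ch.~II, Lemma~B.1]{KS}, a nonincreasing function with this
property vanishes at $k=8BN(0)^{1/12}$. The same argument applies to $-v_2$, so
$\|v_2\|_\infty\le Cs^{\kappa-1}$. The choice $z=v_2$ gives
$\|\sqrt{m(\Psi)}\,\nabla v_2\|_2\le Cs^{-1/2}$. Finally,
\[
 |\ds\Lambda|\le Cs^{-19/24},\quad\sqrt{\bar m}\,|\nabla\ds\Lambda|\le Cs^{-23/24},\quad
 |v_1|\le Cs^{-1/3},\quad\sqrt{\bar m}\,|\nabla v_1|\le Cs^{-1/2}.
\]
All these exponents exceed $\kappa-1$, and \eqref{cost} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Patterns}]
Put $s(t):=s_0(1-t/T)^{1/\kappa}$, so that $|s'|\le Cs^{1-\kappa}$. We define
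\[
 \phi^*(t):=\Psi(s(t))\quad\hbox{for }t<T,\qquad\phi^*(T):=\phi_1 .
\]
Then $\phi^*\in C^0(\overline Q)$, and $\phi^*$ is a separated target on $[0,T']$ for every
$T'<T$. The potential in \eqref{defeq} is $\mu^*=s'\,v(s)$, which is bounded in $Q$ by
\eqref{cost}. Since $\Delta\phi^*$, $f'$ and $g$ are bounded as well, the number
$\rho_1:=\|u^*\|_{L^\infty(Q)}$ is finite. Let $C^*$ be the constant of
Theorem~\ref{Sliding} for the interval $[0,T/2]$, and set
\[
 \rho^*:=\rho_1+C^*\sqrt{2|\Omega|}\,\max\{1,2/T\}.
\]

Let $\rho>\rho^*$ and consider any solution. Theorem~\ref{Sliding} on $[0,T/2]$ gives
$\phi(T/2)=\phi^*(T/2)$. We apply the theorem again on $[T/2,T']$, with $T'<T$. Now $d_0=0$,
so the condition $\rho>\rho_1$ suffices, whatever the new constant is. Hence $\phi=\phi^*$
on $[T/2,T)$, and $\phi(T)=\phi_1$ by continuity in $H$.

It remains to show that a solution exists on the whole of $[0,T]$. On $[0,T/2]$ we take the
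one given by Theorem~\ref{Existence}, which ends at $\phi^*(T/2)$. We continue it by the
triple $(\phi^*,-m^*\nabla\mu^*,u^*/\rho)$, noting that $u^*/\rho\in[-1,1]=\sign0$. Up to the
time $T$, the flux is bounded in $H^d$ by \eqref{cost}, $\phi^*$ is bounded in $W$, and
$\cD(\phi^*)$ is bounded by \eqref{DW}. Thus all the requirements of Definition~\ref{Sol}
are met.
\end{proof}

\end{document}
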